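\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Orthonormality of refined bases]{A short proof of the orthonormality of the refined bases of the fermionic Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{\mathbb{Z}}
\def\FF{\mathcal{F}}
\def\ket#1{\vert #1 \rangle}
\def\bra#1{\langle #1 \vert}
\def\zet#1{\left\vert{#1}\right\vert}
\def\bt{{\bf t}}
\def\bu{{\bf u}}

\begin{document}

\begin{abstract}
The refined bases of the fermionic Fock space correspond to the refined Grothendieck functions and their duals.
Their orthonormality is the main theorem of Iwao's paper on multi-Schur functions.
We give a short proof of this theorem.
When $\lambda$ is contained in $\mu$, it is a comparison of degrees.
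Otherwise, the single fermion that creates the first row of $\lambda$ sticking out of $\mu$ annihilates the dual vector of $\mu$.
The proof uses no determinant and no reduction to shorter partitions.
It also shows that the dual vector is independent of its cutoff, and it extends to the canonical bases with two sequences of parameters.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Under the boson-fermion correspondence, the Hall orthonormality of the Schur functions becomes the identity $\langle\mu|\lambda\rangle=\delta_{\lambda,\mu}$ for the standard basis of the Fock space \cite{KRR,MJD}.
In $K$-theory, the Schur functions are replaced by the stable Grothendieck polynomials and their duals \cite{LP}.
Both families have refinements with parameters $t=(t_1,t_2,\dots)$, due to Chan-Pflueger \cite{CP} and Galashin-Grinberg-Liu \cite{GGL}.
Grinberg showed that the refinements are again dual to each other (see \cite[Remark 3.9]{CP}).

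Iwao \cite{Iwao23} realized the refined functions by vectors $\ket{\lambda}_{[\bt]}$ and ${}_{[\bt]}\bra{\mu}$, which are obtained by inserting exponentials between the fermions of $\ket{\lambda}$ and $\bra{\mu}$.
His main theorem \cite[Theorem 3.2]{Iwao23} is the orthonormality
\begin{equation}\label{eq:main}
{}_{[\bt]}\langle\mu|\lambda\rangle_{[\bt]}=\delta_{\lambda,\mu},
\end{equation}
from which he derives expansions of multi-Schur functions in refined dual Grothendieck functions.

Two methods are available for \eqref{eq:main}.
The proof in \cite{Iwao23}, modeled on \cite[Proposition 4.1]{Iwao20}, establishes an annihilation property of the ket, an annihilation property of the bra (by induction), and an identity that removes a common first row.
A further induction on the number of rows combines the three.
The other method first converts the pairing into a determinant and then evaluates it.
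Hwang-Jang-Kim-Song-Song \cite[Theorem 3.5]{HJKSS} obtain this determinant from Schur expansions and the Cauchy-Binet theorem.
On the fermionic side it comes from Wick's theorem; see \cite[Example 3.6]{Iwao23} and the work of Iwao-Motegi-Scrimshaw \cite[\S 3]{IMS}.

The purpose of this paper is to prove \eqref{eq:main} with neither the removal of rows nor the determinant.
The ket is created by anticommuting fermions $P_1,P_2,\dots$, one for each row of $\lambda$.
We observe that one of them is enough:
\begin{center}
\textit{if $i$ is the first index with $\lambda_i>\mu_i$, then ${}_{[\bt]}\bra{\mu}P_i=0$.}
\end{center}
This is checked by moving $P_i$ to the left until it reaches the vacuum.
If there is no such $i$, the parameters drop out for reasons of degree.
The case $i=1$ of the observation is Iwao's annihilation property of the bra, and the triangularity with respect to degree is standard.
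Remark \ref{rem:comparison} describes the relation to the earlier proofs in more detail.

Section \ref{sec:2} fixes the notation for free fermions.
Section \ref{sec:3} contains the definition of the refined bases and the whole proof of \eqref{eq:main}.
In Section \ref{sec:4}, which is not needed for that proof, we deduce the stability of the dual vectors and treat the canonical bases.

\section{Free fermions}\label{sec:2}

Everything in this section is textbook material; see \cite[Lectures 4 and 5]{KRR} or \cite[\S\S 4--5]{MJD}.
Our conventions agree with those of \cite{Iwao23}.

\subsection{The Fock space}

Let $k$ be a field of characteristic $0$.
The \textit{Fock space} $\FF$ has a $k$-basis consisting of the wedges $v_{n_1}\wedge v_{n_2}\wedge\cdots$, where $n_1>n_2>\cdots$ are integers and $n_j+j$ is eventually constant.
This constant is the \textit{charge} of the wedge.
Let $\psi_n$ be the left multiplication by $v_n$, and let $\psi_n^\ast$ be its transpose with respect to this basis.
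Writing $[A,B]_+=AB+BA$, we have
\[
[\psi_m,\psi_n]_+=[\psi^\ast_m,\psi^\ast_n]_+=0,\qquad
[\psi_m,\psi^\ast_n]_+=\delta_{m,n}.
\]
A bra is a linear functional on $\FF$.
Put $\ket{-r}=v_{-r-1}\wedge v_{-r-2}\wedge\cdots$, and let $\bra{-r}$ be its coordinate functional.
Then
\begin{equation}\label{eq:vacuum}
\bra{-r}\psi_n=0\qquad (n\geq -r).
\end{equation}

A partition $\lambda$ has size $\zet{\lambda}$ and length $\ell(\lambda)$, and $\lambda_j=0$ for $j>\ell(\lambda)$.
We write $\lambda\subset\mu$ if $\lambda_j\leq\mu_j$ for all $j$.
For $r\geq\ell(\lambda)$, the basis vector $v_{\lambda_1-1}\wedge v_{\lambda_2-2}\wedge\cdots$ and its coordinate functional are
\[
\ket{\lambda}=\psi_{\lambda_1-1}\cdots\psi_{\lambda_r-r}\ket{-r},\qquad
\bra{\lambda}=\bra{-r}\psi^\ast_{\lambda_r-r}\cdots\psi^\ast_{\lambda_1-1}.
\]
Thus $\langle\mu|\lambda\rangle=\delta_{\lambda,\mu}$, and the $\ket{\lambda}$ form a basis of the charge zero part $\FF^0$.

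We grade $\FF$ by giving $\ket{0}$, $\psi_n$, $\psi_n^\ast$ the degrees $0$, $n$, $-n$.
Every wedge has nonnegative degree, and $\ket{\lambda}$ has degree $\zet{\lambda}$.

\subsection{The operators $e^{H(x/y)}$}

For $m>0$, let $a_m=\sum_{n\in\ZZ}\psi_n\psi^\ast_{n+m}$.
These operators commute with each other, preserve the charge, kill every $\ket{-r}$, and satisfy $a_m\psi_n-\psi_na_m=\psi_{n-m}$.
The operator $a_m$ lowers the degree by $m$.

For finite tuples $x$ and $y$ of elements of $k$ (which may be indeterminates), put
\[
H(x)=\sum_{m>0}\frac{x_1^m+x_2^m+\cdots}{m}\,a_m,\qquad
\sum_{m\geq0}h_m(x/y)z^m=\frac{\prod_{l}(1-y_lz)}{\prod_{l}(1-x_lz)},
\]
and $H(x/y)=H(x)-H(y)$.
Exponentiating the commutation relation between $a_m$ and $\psi_n$ gives
\begin{equation}\label{eq:conj}
e^{H(x/y)}\psi_ne^{-H(x/y)}=\sum_{m\geq0}h_m(x/y)\psi_{n-m}.
\end{equation}
Since degrees are bounded below, all of these series of operators are finite sums on any given vector.

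\section{Refined bases and their orthonormality}\label{sec:3}

Let $t=(t_1,t_2,\dots)$ be a sequence in $k$, and write $t[i]=(t_1,\dots,t_{i-1})$.
For a partition $\lambda$, set
\[
P_i=e^{H(t[i])}\psi_{\lambda_i-i}e^{-H(t[i])}.
\]
For $s\geq\ell(\lambda)$ and $r\geq\ell(\mu)$, the refined vectors of \cite[\S 3]{Iwao23} are
\begin{align}
\ket{\lambda}_{[\bt]}&=P_1\cdots P_s\ket{-s}
=\psi_{\lambda_1-1}e^{H(t_1)}\cdots\psi_{\lambda_s-s}e^{H(t_s)}\ket{-s},\label{eq:ket}\\
{}_{[\bt]}\bra{\mu}&=\bra{-r}e^{-H(t_r)}\psi^\ast_{\mu_r-r}\cdots e^{-H(t_1)}\psi^\ast_{\mu_1-1}.\label{eq:bra}
\end{align}
Since $e^{H(x/y)}$ fixes the vacua, the two forms of \eqref{eq:ket} agree and do not depend on $s$.
We do not assume that \eqref{eq:bra} is independent of $r$.

\begin{thm}[{\cite[Theorem 3.2]{Iwao23}}]\label{thm:main}
For all partitions $\lambda,\mu$ and every $r\geq\ell(\mu)$, we have
\[
{}_{[\bt]}\langle\mu|\lambda\rangle_{[\bt]}=\delta_{\lambda,\mu}.
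\]
\end{thm}

\begin{proof}
Suppose first that $\lambda\subset\mu$.
Each exponential is the identity plus operators that lower the degree.
Hence $\ket{\lambda}_{[\bt]}-\ket{\lambda}$ lies in degrees $<\zet{\lambda}$, and ${}_{[\bt]}\bra{\mu}-\bra{\mu}$ vanishes in degrees $\leq\zet{\mu}$.
As $\zet{\lambda}\leq\zet{\mu}$, the pairing equals $\langle\mu|\lambda\rangle=\delta_{\lambda,\mu}$.

Otherwise, let $i$ be the first index with $\lambda_i>\mu_i$.
Then $i\leq s$, $i\leq r+1$, and
\begin{equation}\label{eq:choice}
\lambda_i\leq\lambda_j\leq\mu_j\quad(j<i),\qquad\qquad
\lambda_i>\mu_i\geq\mu_j\quad(j\geq i).
\end{equation}
By \eqref{eq:conj}, the operators $P_1,\dots,P_s$ anticommute, so we may bring $P_i$ to the front of \eqref{eq:ket}.
It therefore suffices to show that ${}_{[\bt]}\bra{\mu}P_i=0$.
Put
\[
\chi_j=e^{-H(t[j])}P_i\,e^{H(t[j])}=\sum_{m\geq0}h_m(t[i]/t[j])\,\psi_{\lambda_i-i-m}.
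\]
For $j\geq i$ the sum stops at $m=j-i$, because its coefficients are those of the polynomial $\prod_{i\leq l<j}(1-t_lz)$.
By \eqref{eq:choice}, every $\psi_n$ occurring in $\chi_j$ thus has
\begin{equation}\label{eq:miss}
n\leq\lambda_i-i<\mu_j-j\quad(j<i),\qquad\qquad
n\geq\lambda_i-j>\mu_j-j\quad(j\geq i).
\end{equation}
So $\chi_j$ anticommutes with $\psi^\ast_{\mu_j-j}$.
Moreover $\bra{-r}\chi_{r+1}=0$, by \eqref{eq:vacuum} and the case $j=r+1$ of \eqref{eq:miss}.
Since $P_i=\chi_1$ and $e^{-H(t_j)}\chi_j=\chi_{j+1}e^{-H(t_j)}$, moving $P_i$ to the left through \eqref{eq:bra} gives
\[
{}_{[\bt]}\bra{\mu}P_i
=(-1)^r\bra{-r}\chi_{r+1}\,e^{-H(t_r)}\psi^\ast_{\mu_r-r}\cdots e^{-H(t_1)}\psi^\ast_{\mu_1-1}=0.\qedhere
\]
\end{proof}

\begin{example}
Let $\lambda=(3,2)$, $\mu=(3,1)$, and $r=2$.
Then $i=2$, and
\[
{}_{[\bt]}\bra{\mu}=\bra{-2}e^{-H(t_2)}\psi^\ast_{-1}e^{-H(t_1)}\psi^\ast_2.
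\]
The fermion $P_2=\psi_0+t_1\psi_{-1}+t_1^2\psi_{-2}+\cdots$ passes $\psi_2^\ast$.
By the time it meets $\psi^\ast_{-1}$, it has become $\chi_2=\psi_0$, so it passes again.
It arrives at the vacuum as $\chi_3=\psi_0-t_2\psi_{-1}$, which kills $\bra{-2}$.
\end{example}

\begin{rem}\label{rem:comparison}
For $i=1$, the equation ${}_{[\bt]}\bra{\mu}P_i=0$ is statement (II) in the proof of \cite[Theorem 3.2]{Iwao23}, which goes back to \cite[\S 4.2]{Iwao20}.
Those proofs reach the later rows by removing the earlier ones.
Here the conjugation by $e^{H(t[i])}$ and the choice of $i$ make the removal unnecessary.

The anticommutator of $\chi_j$ with $\psi^\ast_{\mu_j-j}$ is $h_{\lambda_i-\mu_j-i+j}(t[i]/t[j])$.
This is the $(i,j)$ entry of the determinant that \cite[Example 3.6]{Iwao23} gives for the pairing, and index inequalities such as \eqref{eq:miss} are the usual way to find zero entries in determinants of this kind (compare \cite[\S\S 2--3]{HJKSS}).
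In that language, our choice of $i$ singles out a row that vanishes entirely, which is why the determinant never has to be formed.
\end{rem}

\section{Stability and canonical bases}\label{sec:4}

\subsection{Stability of the dual vectors}

In \cite[\S\S 4.2--4.3]{Iwao23}, separate lemmas are used to show that \eqref{eq:bra} stabilizes for large $r$.
Theorem \ref{thm:main} places no restriction on $\ell(\lambda)$, so it contains this fact.

\begin{cor}
The functional ${}_{[\bt]}\bra{\mu}$ is the same for all $r\geq\ell(\mu)$.
Every $\ket{v}\in\FF^0$ has the finite expansion
$\ket{v}=\sum_\mu{}_{[\bt]}\langle\mu|v\rangle\cdot\ket{\mu}_{[\bt]}$.
\end{cor}

\begin{proof}
The vectors $\ket{\lambda}_{[\bt]}$ form a basis of $\FF^0$, since $\ket{\lambda}_{[\bt]}-\ket{\lambda}$ lies in degrees $<\zet{\lambda}$.
For each $r\geq\ell(\mu)$, Theorem \ref{thm:main} identifies \eqref{eq:bra} on $\FF^0$ with the $\mu$-th coordinate functional of this basis.
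On wedges of nonzero charge, \eqref{eq:bra} vanishes.
\end{proof}

\subsection{Canonical bases}

Let $u=(u_1,u_2,\dots)$ be a second sequence in $k$, with the convention $u[0]=\emptyset$.
Define $\ket{\lambda}_{[\bu,\bt]}=\widetilde P_1\cdots\widetilde P_s\ket{-s}$ and
${}_{[\bu,\bt]}\bra{\mu}=\bra{-r}e^{-H(t_r)}Q_r\cdots e^{-H(t_1)}Q_1$, where
\[
\widetilde P_i=e^{-H(u[\lambda_i])}P_i\,e^{H(u[\lambda_i])},\qquad
Q_j=e^{-H(u[\mu_j+1])}\psi^\ast_{\mu_j-j}e^{H(u[\mu_j+1])}.
\]
For $u=-\alpha$, $t=\beta$, and $r>\ell(\mu)$, these are the vectors of \cite[\S 3.1]{IMS}.
Their orthonormality is proved in \cite[\S 3]{IMS} and is the fermionic form of \cite[Theorem 3.5]{HJKSS}.
The argument of Section \ref{sec:3} covers it as well.

\begin{prop}
We have ${}_{[\bu,\bt]}\langle\mu|\lambda\rangle_{[\bu,\bt]}=\delta_{\lambda,\mu}$ for every $r\geq\ell(\mu)$.
\end{prop}

\begin{proof}
The degree argument for $\lambda\subset\mu$ is unchanged.
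Otherwise choose $i$ as in \eqref{eq:choice}, and put $\chi_j=e^{-H(t[j])}\widetilde P_i\,e^{H(t[j])}$.
By \eqref{eq:conj},
\[
e^{H(u[\mu_j+1])}\chi_j\,e^{-H(u[\mu_j+1])}=\sum_{m\geq0}h_m(x/y)\psi_{\lambda_i-i-m},
\]
where $x$ is the concatenation of $t[i]$ and $u[\mu_j+1]$, and $y$ is that of $t[j]$ and $u[\lambda_i]$.
For $j<i$, every $\psi_n$ in this sum has $n\leq\lambda_i-i<\mu_j-j$.
For $j\geq i$, the tuple $y$ consists of the letters of $x$ and $(j-i)+(\lambda_i-\mu_j-1)$ further letters, so every $\psi_n$ in the sum has $n>\mu_j-j$.
Hence $\chi_j$ anticommutes with $Q_j$.
Since $u[\mu_{r+1}+1]=\emptyset$, the case $j=r+1$ gives $\bra{-r}\chi_{r+1}=0$.
Moving $\widetilde P_i$ to the left as before, we get ${}_{[\bu,\bt]}\bra{\mu}\widetilde P_i=0$.
The operators $\widetilde P_1,\dots,\widetilde P_s$ anticommute, so the pairing vanishes.
\end{proof}

\end{document}
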